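# Moutard lifts by normalization: a short proof of the five-point characterization of discrete isothermic nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Suris showed that a net with planar faces has a lift satisfying the discrete Moutard equation exactly when it has a five-point property (a three-plane property in $\mathbb{RP}^3$). They also showed that the circular nets of this kind are exactly those with factorized cross-ratios. We give a short, self-contained proof. The main observation is that the lift can be written down locally: normalize the four neighbours of a vertex by a linear form that vanishes on the five points. The cross-ratio statements then follow from one identity for complex numbers.

## 1. The theorem

Points of $\mathbb{RP}^n$ are one-dimensional subspaces of $\mathbb R^{n+1}$. A *representative* of a point is a nonzero vector in it, and $\vee$ denotes span. A "$k$-space" is a projective subspace of dimension $k$.

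Subscripts on functions on $\mathbb Z^2$ denote shifts: $f_1(u)=f(u+e_1)$, $f_{-1,2}(u)=f(u-e_1+e_2)$, and so on.

A *Q-net* is a map $f:\mathbb Z^2\to\mathbb{RP}^n$ such that the vertices of each face $(f,f_1,f_{12},f_2)$ are coplanar and no three of them are collinear. A *Moutard lift* is a choice of representatives $y$ of $f$ such that on every face, for some real $a_{12}$,
$$y_{12}-y=a_{12}\,(y_2-y_1). \tag{M}$$

At a given vertex write
$$o=f,\qquad (p_1,p_2,p_3,p_4)=(f_1,f_2,f_{-1},f_{-2}),$$
$$(d_1,d_2,d_3,d_4)=(f_{12},f_{-1,2},f_{-1,-2},f_{1,-2}).$$
The four faces at this vertex are $(o,p_k,d_k,p_{k+1})$, with $k$ taken mod 4. Put
$$\Pi^0=o\vee p_1\vee p_3,\qquad \Pi^+=o\vee d_1\vee d_2,\qquad \Pi^-=o\vee d_3\vee d_4 .$$
Call the vertex *regular* if these three spans are planes and $\Pi^0\ne\Pi^\pm$. The vertex has

- the *five-point property* if $o,d_1,\dots,d_4$ lie in a 3-space that does not contain all the $p_k$;
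- the *three-plane property* if it is regular and $\Pi^0,\Pi^+,\Pi^-$ share a line.

**Theorem 1.** *If every vertex of a Q-net has the five-point or the three-plane property, then the net has a Moutard lift.*

*Conversely, a Q-net with a Moutard lift has the five-point property wherever $o,p_1,\dots,p_4$ span a 4-space, and the three-plane property at every regular vertex.*

A *circular net* is a map $f:\mathbb Z^2\to\mathbb R^N$, $N\ge2$, such that the four vertices of each face are distinct and concircular. As usual, lines and planes count as circles and spheres through $\infty$.

We identify $x\in\mathbb R^N$ with the projective point represented by
$$\hat x=(1,x,|x|^2).$$
This is inverse stereographic projection onto a sphere in $\mathbb{RP}^{N+1}$. Circles and 2-spheres become the sections of this sphere by planes and 3-spaces. In particular, a circular net becomes a Q-net.

Identifying a plane containing a face with $\mathbb C$, put
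$$\operatorname{cr}(a,b,c,d)=\frac{(a-b)(c-d)}{(b-c)(d-a)},\qquad q=\operatorname{cr}(f,f_1,f_{12},f_2).$$
The cross-ratio of a face is real and nonzero. A cyclic shift of the four arguments inverts it.

**Theorem 2.** *For a circular net the following are equivalent.*

*(i) There is a Moutard lift $y=\hat f/s$.*

*(ii) There is a nowhere zero real function $\alpha$ on edges, equal on opposite edges of each face, with $q=\alpha(ff_1)/\alpha(ff_2)$.*

*(iii) At every vertex, $q\,q_{-1,-2}=q_{-1}\,q_{-2}$.*

*In (ii) one can take $\alpha(ff_i)=|f_i-f|^2/(s\,s_i)$. Moreover, the following hold at each single vertex.*

*(a) If $o,d_1,\dots,d_4$ lie on a 2-sphere that does not contain all the $p_k$, then the equation in (iii) holds. The converse is true if $o,p_1,\dots,p_4$ do not lie on a 2-sphere.*

*(b) Suppose the circles $C^0=(o\,p_1p_3)$, $C^+=(o\,d_1d_2)$, $C^-=(o\,d_3d_4)$ are well defined and $C^0\neq C^\pm$. Then the equation in (iii) holds if and only if the three circles have a second common point or are mutually tangent at $o$.*

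Condition (ii) is the definition of a discrete isothermic net that goes back to Bobenko and Pinkall [BP]. Together, Theorems 1 and 2 are the main result of Bobenko and Suris [BS1]. They comprise Theorem 2 of that paper (in both dimension ranges) and its converse, Theorems 10, 11 and 13, and Corollary 12. We have made explicit the general position assumptions used there; see Section 4.

## 2. Earlier proofs and what is new

The original proof and the shortest alternatives known to me are the following.

- **Bobenko and Suris [BS1]** credit the five-point property to Doliwa. They construct the lift on three faces at a vertex, then close up the fourth by intersecting subspaces in general position. For cross-ratios they use a three-dimensional Menelaus theorem, and the planar one twice in the spherical case. The formula for $\alpha$ takes a further computation.
- **Doliwa, Grinevich, Nieszporski and Santini [DGNS, Props. 1–2]** prove the algebraic form of the five-point criterion. A vanishing $4\times4$ determinant gives an identity in eight coefficients, which is the compatibility condition for a rescaling.
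- **Bobenko and Suris [BS2]** reprove Theorem 1 using a multiplicative one-form on diagonals and the generalized Menelaus theorem.
- **Burstall, Hertrich-Jeromin, Rossman and Santos [BHRS, §2.1]** prove (i)⇔(ii) from a Gram-determinant formula for the cross-ratio, with a separate computation for each direction. For the sufficiency of the five-point property they refer to [BS1].
- **Doliwa [Do, Prop. 10]** derives (ii) from (i) using Steiner's cross-ratio on a conic.
- **Bobenko [Bo, Prop. 4.2]** proves (a) for generic nets in $\mathbb R^3$ by inverting and comparing heights above a plane.

The statements above are thus known, and the contribution here is the proof. It is simpler in three ways.

1. Under the five-point property the local lift is given by the formula $\varphi(z_k)=1$. No closing computation, determinant or Menelaus theorem is needed.
2. Each criterion is compared with one condition on just four vectors. Representatives of the $d_k$ and the coefficients of the face relations never enter the local projective arguments.
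3. One identity gives both directions of (i)⇔(iii), the formula for $\alpha$, and its equality on opposite edges. It uses no Minkowski or Clifford algebra and does not distinguish spherical from non-spherical nets.

Several ingredients are borrowed.

- Propagation along diagonals (Lemma 1) is a coordinate-free form of the rescalings in [DGNS] and [BS2].
- The telescoping sums in Lemma 3 and in the converse part of Lemma 2 occur in [BS1] and [DGNS].
- A linear function vanishing on a transversal is the classical device for proving Menelaus' theorem, and [Bo] applies it to cross-ratios. A related global criterion, by two hyperplanes, is [AF, Lemma 4.3].
- The identity in Lemma 4 is the three-leg form of the cross-ratio equation [BS3].

## 3. The proof

Let $(o,a,d,b)$ be a face of a Q-net, listed cyclically from any corner. Say that representatives $z$ of $a$ and $z'$ of $b$ *match*, written $z\leftrightarrow z'$, if
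$$z-z'\in o\vee d .$$
The span of the face modulo $o\vee d$ is a one-dimensional vector space, and both $a$ and $b$ map isomorphically onto it. So each $z$ matches exactly one $z'$, and scaling $z$ scales $z'$ by the same factor.

Call a vertex *closed* if its neighbours $p_k$ have representatives $z_k$ with
$$z_1\leftrightarrow z_2\leftrightarrow z_3\leftrightarrow z_4\leftrightarrow z_1 .$$
Any three of these relations determine the $z_k$ up to a common factor. Hence, at a closed vertex, representatives that satisfy three of them also satisfy the fourth.

**Lemma 1.** *A lift is a Moutard lift if and only if it matches along both diagonals of every face. Such a lift exists if and only if every vertex is closed.*

*Proof.* Matching along both diagonals says that the nonzero vectors $y_{12}-y$ and $y_2-y_1$ both represent the intersection point of the diagonals. This is equivalent to (M). In particular, a Moutard lift makes every vertex closed.

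Conversely, suppose every vertex is closed. The diagonals form two disjoint square grids, on the even and on the odd vertices of $\mathbb Z^2$. The corners of each cell of these grids are the four neighbours of a vertex. In each grid choose one representative, and extend it by matching along one row and then along all columns. Now move away from that row, one row at a time. Each remaining edge is the fourth side of a cell whose other three sides already match, so it matches too. ∎

**Lemma 2.** *A vertex with the five-point property is closed. The converse holds if $o,p_1,\dots,p_4$ span a 4-space.*

*Proof.* Choose a linear form $\varphi$ that vanishes on $o,d_1,\dots,d_4$ but not on all the $p_k$. It vanishes on no $p_k$, since vanishing on $p_k$ forces vanishing on $p_{k+1}\subset o\vee p_k\vee d_k$. Choose the representatives $z_k$ by
$$\varphi(z_k)=1 .$$
In the plane of the $k$-th face, the kernel of $\varphi$ is exactly the diagonal $o\vee d_k$. Hence $z_k\leftrightarrow z_{k+1}$ for all $k$.

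Conversely, at a closed vertex $o\vee d_k$ is spanned by $o$ and $z_k-z_{k+1}$. So
$$o\vee d_1\vee\dots\vee d_4=o\vee\Big\{\sum c_kz_k:\ \sum c_k=0\Big\}.$$
If $o,p_1,\dots,p_4$ are independent, this is a 3-space containing no $p_k$. ∎

**Lemma 3.** *A regular vertex is closed if and only if it has the three-plane property.*

*Proof.* Starting from a representative $z_1$ of $p_1$, go to $p_3$ both ways:
$$z_1\leftrightarrow z_2\leftrightarrow z_3^+,\qquad z_1\leftrightarrow z_4\leftrightarrow z_3^- .$$
Then $z_1-z_3^\pm\in\Pi^\pm$, so the line $\Pi^0\cap\Pi^\pm$ is spanned by $o$ and $z_1-z_3^\pm$. Since $o,p_1,p_3$ are independent, these two lines coincide if and only if $z_3^+=z_3^-$. ∎

Lemmas 1–3 prove Theorem 1. Theorem 2 needs one calculation.

**Lemma 4.** *Let $(o,a,d,b)$ be a face of a circular net, and let $\alpha,\beta$ be nonzero reals. Then*
$$\frac{\alpha\,\hat a}{|a-o|^2}\leftrightarrow\frac{\beta\,\hat b}{|b-o|^2}
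\quad\Longleftrightarrow\quad \operatorname{cr}(o,a,d,b)=\frac\alpha\beta .$$

*Proof.* Euclidean motions act linearly on the vectors $\hat x$. So we may assume that $o=0$ and that the face lies in the coordinate plane $\mathbb C\subset\mathbb R^N$. Modulo $\hat o=(1,0,0)$, the vector $\hat x/|x|^2$ is $(1/\bar x,\,1)$. Matching therefore means that, for some real $\gamma$,
$$\alpha\,(1/\bar a,\,1)-\beta\,(1/\bar b,\,1)=\gamma\,(1/\bar d,\,1).$$
The last coordinate forces $\gamma=\alpha-\beta$. After conjugation, the remaining condition is
$$\frac\alpha\beta=\frac{1/b-1/d}{1/a-1/d}=\frac{a\,(d-b)}{b\,(d-a)}=\operatorname{cr}(0,a,d,b).\qquad ∎$$

*Proof of Theorem 2.*

**(i)⇒(ii).** For each edge $oa$ put $\alpha(oa)=|a-o|^2/(s(o)s(a))$, so that
$$\frac{y(a)}{s(o)}=\frac{\alpha(oa)\,\hat a}{|a-o|^2}.$$
Apply Lemmas 1 and 4 at two consecutive corners of a face:
$$\operatorname{cr}(o,a,d,b)=\frac{\alpha(oa)}{\alpha(ob)},\qquad
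\operatorname{cr}(a,d,b,o)=\frac{\alpha(ad)}{\alpha(oa)} .$$
The first equation is the required factorization. The product of the left sides is $1$, so $\alpha(ad)=\alpha(ob)$. The starting corner was arbitrary, so $\alpha$ agrees on both pairs of opposite edges.

**(ii)⇒(iii).** By (ii), $q$ is a function of $u_1$ divided by a function of $u_2$.

**(iii)⇒(i).** At a vertex put $Q_k=\operatorname{cr}(o,p_k,d_k,p_{k+1})$. By Lemma 4, the vertex is closed if and only if there are nonzero reals $\alpha_k$ with $Q_k=\alpha_k/\alpha_{k+1}$ for all $k$ mod 4. This holds if and only if $Q_1Q_2Q_3Q_4=1$. Cyclic shifts give
$$(Q_1,Q_2,Q_3,Q_4)=(q,\ 1/q_{-1},\ q_{-1,-2},\ 1/q_{-2}).$$
So a vertex is closed exactly when the equation in (iii) holds there. Now apply Lemma 1.

**(a) and (b).** By the equivalence just proved, these are Lemmas 2 and 3 read on the sphere in $\mathbb{RP}^{N+1}$. In (b), the common line of the three planes passes through $o$. It either meets the sphere in a second point, which lies on all three circles, or is their common tangent at $o$. ∎

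## 4. Remarks

**The hypotheses.** The nondegeneracy assumptions are those used tacitly in [BS1].

- That no three vertices of a face are collinear is used there in dividing by the coefficients of the face relation. It is automatic for circular nets.
- Regularity is the "generic case" of the proof in [BS1] for $\mathbb{RP}^3$, and it cannot be dropped. If $\Pi^+=\Pi^0$ in $\mathbb{RP}^3$, the three planes continue to share a line as $d_1$ moves in its face plane, whereas closedness determines the line $o\vee d_1$.
- The hypothesis of the converse in (a) is the case distinction in the proof of [BS1, Theorem 11], and it cannot be dropped either. The square grid in $\mathbb R^2\subset\mathbb R^3$ has $q=-1$, but the only 2-sphere through $o,d_1,\dots,d_4$ is the plane of the grid.

The square grid also shows that the "additional point" in [BS1, Theorem 10(b)] must be read as including tangency, because its three circles are tangent at $o$.

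**The discrete metric.** Let $f$ be isothermic, and let $S(x)=\varphi(\hat x)$ with $\varphi$ as in Lemma 2. For $N=3$, $S=0$ is the equation of the sphere through the five points. Both $\hat p_k/S(p_k)$ and $\hat p_k/s(p_k)$ are matching representatives, so they differ by a common factor. Thus the values of the discrete metric $s$ at the four neighbours are proportional to their powers with respect to that sphere (their signed distances, if it is a plane).

**Scope.** Theorem 1 involves no quadric, so it applies unchanged to the nets in Laguerre and Lie geometry considered in [BS1, §§4–5]. The further results of [BS1], such as those on multidimensional consistency, duality and Gauss maps, are separate statements and are not reproved here.
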